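\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\mathfrak{f}}

\title{The orbit spaces of torus actions on homogeneous spaces\\ of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compact connected simple Lie group of rank $r$, let $T$ be a maximal torus and let $H\supseteq T$ be a closed connected subgroup. We prove that the orbit space of the $T$-action on $G/H$ is rationally the join of $S^{r-1}$ with a wedge of even-dimensional spheres, and we give a closed formula for the number of spheres of each dimension. Thus the join description which Buchstaber and Terzi\'c obtained for a special class of $(2n,k)$-manifolds holds rationally for all these spaces, whatever the complexity of the action. For the complex Grassmann manifolds we also find all torsion primes: the integral homology of $G_{n,k}/T^n$ has $p$-torsion if and only if $p\leq\min(k,n-k)$ and $n\neq 2p$. In particular, the join description fails integrally.
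\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to compute the orbit spaces of the main examples of torus actions of positive complexity. These are the Grassmann manifolds, the flag manifolds and, more generally, the homogeneous spaces $M=G/H$, where $G$ is a compact connected simple Lie group of rank $r$ and $H$ is a closed connected subgroup which contains a maximal torus $T$.

The main theorem of Buchstaber and Terzi\'c~\cite[Section 11]{BT} presents the orbit space of a $(2n,k)$-manifold as a quotient of a model built from polytopes and spaces of parameters. Under four further hypotheses they identify this quotient with a join $S^{k-1}\ast\bar F$, where $\bar F$ compactifies the space of parameters of the main stratum~\cite[Section 7.1]{BT}. This gives $G_{4,2}/T^4\cong S^2\ast\C P^1$ and, for the complete flags in $\C^3$, $F_3/T^3\cong S^1\ast\C P^1$. The hypotheses fail already for $G_{5,2}$.

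We prove that over the rationals such a description holds for every $M=G/H$. Namely (Theorems~\ref{betti} and~\ref{join}),
\[
M/T\;\simeq_{\Q}\;S^{r-1}\ast\bigvee_{j\geq1}(S^{2j})^{\vee b_j},
\]
and the polynomial $B_M(q)=\sum_j b_jq^j$ is given by
\begin{equation}\label{formula}
1+(-1)^rB_M(q)=\frac{1}{(1-q)^r}\sum_{\f}\chi_{\f}(1-q)\,\Pi(M^{\f};q).
\end{equation}
Here $\f$ runs through the flats of the root arrangement, $\chi_\f$ is the characteristic polynomial of the arrangement induced on $\f$, and $\Pi(M^\f;q)$ is the Poincar\'e polynomial of the fixed point set of the subtorus $\exp\f$, with $q$ of degree $2$. For the Grassmann and flag manifolds of $\C^n$ these polynomials are collected in one generating function (Theorem~\ref{gen}).

The passage to the rationals is necessary, and for the Grassmann manifolds we find exactly which primes occur in the torsion. We prove (Theorem~\ref{torsion}) that
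\[
H_*(G_{n,k}/T^n;\Z)\ \text{has $p$-torsion}\iff p\leq\min(k,n-k)\ \text{and}\ n\neq2p,
\]
and that the torsion is annihilated by $\min(k,n-k)!$. We do not determine the isomorphism type of the torsion subgroup for $3\leq k\leq n-3$, nor the exact torsion primes for the other homogeneous spaces.

The main new tool is a homotopy (Lemma~\ref{homotopy}). Consider the Schubert cells of a flag manifold on which some circle of $T$ acts trivially. On the orbit space of their union, the reflection in any root of full support is homotopic to the inclusion. The remaining cells contribute homology of one parity only. As a consequence, the Weyl group acts trivially on the homology of the other parity, which is therefore rationally zero.

The model of~\cite{BT} is now available in wide generality. It was constructed for all $G_{n,2}$ by Klemyatin~\cite{Kl} and by Buchstaber and Terzi\'c~\cite{BT3}, and for nonsingular projective varieties with weights in general position by Sergeev and Malygin~\cite{SM}, following~\cite{GM,S1}. Explicit computations are much rarer. They cover actions of complexity one in general position~\cite{KT,Ay,AM}, the oriented Grassmannians of planes~\cite{S1}, some actions of complexity two on projective spaces~\cite{SM}, and $G_{5,2}$, see~\cite{BT2,S2,Sh}. The mod $2$ homology for $G_{n,2}$ is studied in~\cite{IT}; we return to this case in Section~\ref{examples}. For general $G/H$ the closest result is that of Kuroki and Solomadin~\cite{KS}. They show that $\widetilde H^d(M/T;\Q)=0$ for $d\leq3$, and for $d\leq4$ in the case of most symmetric spaces. Our theorem gives the vanishing for $d\leq r+1$, together with all the remaining Betti numbers.

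\section{Homogeneous spaces with torus actions}

In this section we fix the notation and state the known results which we use. The coefficients are rational unless others are indicated.

\subsection{The spaces $G/H$ and their fixed point sets}

Let $G$, $T$, $H$ and $M=G/H$ be as above, let $W$ and $W_H$ be the Weyl groups, and put $X=G/T$. We write $M/T$ for $T\backslash G/H$. The group $W$ acts on $M/T$ by left translations. It also acts on $X$ by right translations, and this action commutes with $T$.

A {\it flat} $\f$ is an intersection of root hyperplanes in the Lie algebra $\mathfrak t$ of $T$; the space $\mathfrak t$ itself is included. Put $c(\f)=r-\dim\f$ and $T_\f=\exp\f$, and let $M^\f$ be the fixed point set of $T_\f$. Let $m$ be the M\"obius function of the flats ordered by reverse inclusion. We put
\[
\chi_\f(t)=\sum_{\f'\subseteq\f}m(\f,\f')\,t^{\dim\f'},\qquad \Pi(M^\f;q)=\sum_j\dim H^{2j}(M^\f)\,q^j .
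\]

\begin{lem}\label{fixed}
The manifold $X^\f$ has no odd cohomology, and $H^*(X^\f)^{W_H}\cong H^*(M^\f)$. In particular, $H^*(X^\f)^W=\Q$.
\end{lem}

\begin{proof}
Let $S\subseteq T$ be a torus and $L$ its centralizer in $H$, which is connected. Then $(H/T)^S=LN_H(T)/T$ is a disjoint union of copies of $L/T$. Its quotient by $W_H$ is $L/N_L(T)$, which is rationally acyclic. By conjugation the same holds for every torus $S\subseteq H$. The case $H=G$ gives the first statement. The fiber of $X^\f/W_H\to M^\f$ over $gH$ is $(H/T)^S/W_H$ with $S=g^{-1}T_\f g$, so the Vietoris--Begle theorem gives the second.
\end{proof}

\subsection{Flag manifolds and Schubert cells}\label{cells}

Let $\Delta$ be a set of simple roots. For $I\subseteq\Delta$ let $Z_I$ be the identity component of $\bigcap_{\alpha\in I}\ker\alpha\subseteq T$, and let $L_I$ be its centralizer in $G$. The space $M$ is a {\it flag manifold} if $H=L_J$ for some $J\subseteq\Delta$. It is then the union of the Schubert cells $C_w$, where $w$ runs through the shortest representatives of $W/W_H$. Adding the cells one at a time in order of dimension gives a filtration of $M$ by closed sets.

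The cell $C_w$ is $T$-equivariantly isomorphic to a complex representation. If $w=s_{\alpha_1}\cdots s_{\alpha_l}$ is a reduced word, then its weights are the roots $s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$, $1\leq j\leq l$. They span the same subspace as $\alpha_1,\ldots,\alpha_l$. Since the weights are roots, the Lie algebra of every stabilizer $T_x$ is a flat.

\begin{defn}
A cell is {\it degenerate} if its weights do not span $\mathfrak t^*$. The union of the degenerate cells is denoted by $A$.
\end{defn}

So $C_w$ is degenerate exactly when $w$ lies in the Weyl group of some $L_I$ with $I\neq\Delta$. Hence $A$ is the closed set
\begin{equation}\label{A}
A=\bigcup_{I\subsetneq\Delta}L_IH/H .
\end{equation}

\begin{ex}\label{grcells}
Let $G_{n,k}$ be the manifold of $k$-planes in $\C^n$. Its cells are given by the pivot sets $i_1<\cdots<i_k$. Put $a=\#\{s: i_s>s\}$ and $b=i_k-k$; these are the numbers of rows and columns of the Young diagram of the cell. If $a>0$, the weights $\varepsilon_i-\varepsilon_j$ of the cell are the edges of a connected bipartite graph on $a+b$ vertices, so they have rank $a+b-1$. The planes of the cell contain the basis vector $e_1$ if and only if $a<k$. They lie in $\C^{n-1}$ if and only if $b<n-k$.
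\end{ex}

\subsection{The orbit filtration}

If a compact abelian Lie group acts on $Y$, we denote by $Y_i$ the union of the orbits of dimension $\leq i$ and put $Y_i^\circ=Y_i\setminus Y_{i-1}$. The following theorem is due to Atiyah and Bredon~\cite{At1,Br}; see also~\cite{AFP}.

\begin{thm}\label{AB}
If $Y$ is a closed smooth $T$-manifold with $H^{\rm odd}(Y)=0$, then the sequence
\[
0\to H_T^*(Y)\to H_T^*(Y_0)\to H_T^{*+1}(Y_1,Y_0)\to\cdots\to H_T^{*+r}(Y_r,Y_{r-1})\to0,
\]
formed by the restriction and the connecting homomorphisms, is exact.
\end{thm}

All finite-dimensional orbit spaces below are locally compact semialgebraic sets. We write $\bar H_*$ for the Borel--Moore homology, so that $\bar H_*(Y\setminus Y')=H_*(Y,Y')$ for a compact pair.

\begin{defn}
A space $Y$ {\it has parity $i$} over a ring $R$ if $\bar H_*(Y;R)$ is a free module concentrated in degrees $\equiv i\pmod 2$.
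\end{defn}

If a closed set $Y'\subseteq Y$ and its complement both have parity $i$, then so does $Y$, and the sequence
\begin{equation}\label{short}
0\to\bar H_*(Y')\to\bar H_*(Y)\to\bar H_*(Y\setminus Y')\to0
\end{equation}
is exact.

\subsection{The transfer for orbit spaces}

By Lewis, May and McClure~\cite{LMM}, the cohomology of orbit spaces is part of an $RO(K)$-graded equivariant cohomology theory. It therefore has the transfers of~\cite[Chapter IV]{LMS}, which satisfy Feshbach's double coset formula~\cite{Fe}. We need the following statement, where $\pi$ denotes the projections between orbit spaces.

\begin{thm}\label{transfer}
Let $K$ be a compact Lie group and $Y$ a space of $K$-CW homotopy type. For any coefficients and closed subgroups $J\subseteq J'$ of $K$ there are homomorphisms $\tau_J^{J'}:H^*(Y/J)\to H^*(Y/J')$ with the following properties.
\begin{itemize}
\item[a)] $\tau_J^{J'}\pi^*$ is the multiplication by the Euler characteristic of $J'/J$.
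\item[b)] $\tau_J^{J'}=0$ if $N_{J'}(J)/J$ is infinite.
\item[c)] For any closed subgroups $J,K'\subseteq K$ and $v\in H^*(Y/J)$ we have in $H^*(Y/K')$
\[
\pi^*\tau_J^K(v)=\sum_C\chi_c(C)\,\tau^{K'}_{K'\cap gJg^{-1}}(c_g^*v).
\]
Here $C$ runs through the components of the orbit type strata of $K'\backslash K/J$, the element $g$ represents a point of $C$, $\chi_c$ is the Euler characteristic with compact supports, and $c_g$ is induced by $y\mapsto g^{-1}y$.
\end{itemize}
\end{thm}

Suppose that $K$ is connected and $J=K'$ is a maximal torus. By b), only the fixed points of $J$ on $K/J$ contribute to c). Hence
\begin{equation}\label{norm}
\tau\pi^*=|W_K|,\qquad \pi^*\tau=\sum_{w\in W_K}w^* .
\end{equation}
Applying this to the $H$-manifold $T\backslash G$, we obtain for the right action
\begin{equation}\label{WH}
\pi^*:H^*(M/T)\xrightarrow{\ \cong\ }H^*(X/T)^{W_H}.
\end{equation}

\section{Orbit spaces of the cells}

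Let a compact abelian Lie group $S$ act on $V=\C^E$ through characters $\alpha_e$, $e\in E$. The {\it rank} $\rho=\rho(V,S)$ is the largest dimension of an orbit. For a torus $S$, Hughes and Swartz~\cite{HS} expressed the homology of the quotient of the unit sphere of $V$ through the Tutte polynomial. We apply their method of deletion and contraction to the whole orbit filtration.

\begin{lem}\label{linear}
\begin{itemize}
\item[a)] For $0\leq i\leq\rho$ the spaces $V_i/S$ and $V_i^\circ/S$ have parity $i$ over $\Q$.
\item[b)] The space $\bar H_*(V_\rho^\circ/S)$ is spanned by the fundamental classes of the connected orientable orbifolds $(\C^D\cap V_\rho^\circ)/S$, where $D\subseteq E$ and $\rho(\C^D,S)=\rho$.
\item[c)] If all stabilizers are connected, then $V/S$ has parity $\rho$ over $\Z$. If moreover $E\neq\emptyset$, then $\bar H_d(V/S;\Z)=0$ for $d<\rho+2$.
\end{itemize}
\end{lem}

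\begin{proof}
If $\rho=0$, then $S$ acts through a finite group, which is trivial in the case c), and all statements are clear. Let $\rho>0$. We use induction on $|E|$.

Choose $e$ with $\alpha_e(S)=S^1$, and put $V'=\C^{E\setminus e}$ and $S'=\ker\alpha_e$. Making the coordinate $z_e$ real and positive gives
\[
(V\setminus V')/S\cong\R_{>0}\times V'/S'.
\]
The stabilizer of $(v,z_e)$, $z_e\neq0$, is $S'_v$, and its orbit has dimension $1+\dim S'v$. In particular, $\rho(V',S')=\rho-1$. We cut each space in the statement into its closed part $z_e=0$ and its open part $z_e\neq0$. The open part is the product of $\R_{>0}$ with the corresponding space for $(V',S')$ and the index $i-1$, and it is empty for $i=0$. By induction it has parity $i$.

If $i\leq\rho(V',S)$, then the closed part has parity $i$ by induction, and~\eqref{short} applies. For $i=\rho$ this sequence also proves b): the sets $D\not\ni e$ span the subspace and the sets $D\ni e$ span the quotient. It proves c) in the same way, since in this case $E\setminus e\neq\emptyset$.

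It remains to consider the case $i=\rho$, $\rho(V',S)=\rho-1$. Then $V_\rho^\circ$ does not meet $V'$, so a) and b) for $V_\rho^\circ$ follow from the open part. Further, $\alpha_e$ maps the kernel of the $S$-action on $V'$ onto $S^1$. Hence $V/S\cong V'/S\times[0,\infty)$, and $\bar H_*(V/S;\Z)=0$.
\end{proof}

Using the filtration by Schubert cells and~\eqref{short}, we obtain:

\begin{cor}\label{parity}
For a flag manifold $M$ and $0\leq i\leq r$, the spaces $M_i^\circ/T$, $A_i^\circ/T$ and $(M_i\setminus A)/T$ have parity $i$ over $\Q$.
\end{cor}

\section{The Weyl group and the degenerate cells}

Let $M$ be a flag manifold. A root has {\it full support} if every simple root occurs in it with a nonzero coefficient.

\begin{lem}\label{homotopy}
Let $\theta$ be a root of full support and $\iota:A/T\to M/T$ the inclusion. There is a homotopy from $\iota$ to $s_\theta\circ\iota$ which keeps $A_{i-1}/T$ inside $M_i/T$ for every $i$.
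\end{lem}

\begin{proof}
Let $G_\theta\subseteq G$ be the connected three-dimensional subgroup attached to $\theta$. It commutes with $\ker\theta\subset T$. Choose a path $g_t$ in $G_\theta$ from the identity to a representative of $s_\theta$.

Let $x\in A$. By~\eqref{A}, the stabilizer $T_x$ contains $Z_I$ for some $I\neq\Delta$. Since $\theta$ is not in the span of $I$, we have $\theta(Z_I)=S^1$, and so $T=\ker\theta\cdot T_x$. Therefore
\[
g_t(Tx)=g_t(\ker\theta\cdot x)=\ker\theta\cdot g_tx
\]
lies in a single $T$-orbit. Thus $(x,t)\mapsto g_tx$ descends to a continuous map $A/T\times[0,1]\to M/T$. The stabilizer of $g_tx$ contains $T_x\cap\ker\theta$, so the dimension of the orbit grows by at most one.
\end{proof}

\begin{cor}\label{trivial}
For any coefficients, the left action of $W$ is trivial on every $W$-submodule of $H_*(M_i/T)$ which lies in the image of $H_*(A_{i-1}/T)$.
\end{cor}

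\begin{proof}
The elements of $W$ which act trivially on the submodule form a normal subgroup. By Lemma~\ref{homotopy} it contains the reflections in all roots of full support. Every root is $W$-conjugate to a dominant one, and a dominant root of an irreducible root system has full support. So the subgroup contains all reflections.
\end{proof}

\section{The rational homology of the orbit spaces}

We first study $X=G/T$ together with the right action of $W$. Square brackets denote classes in the rational representation ring of $W$. Since rational representations are self-dual, homology and cohomology have the same classes.

Let $U_\f\subseteq X$ be the set of points whose stabilizer has the Lie algebra $\f$. The space $X_i^\circ$ is the topological sum of the sets $U_\f$ with $c(\f)=i$. By Corollary~\ref{parity}, $U_\f/T$ has parity $c(\f)$. Put
\[
e_\f=\sum_{j\in\Z}\,[\bar H_{c(\f)+2j}(U_\f/T)]\,q^j,\qquad p_\f=\sum_j\,[H^{2j}(X^\f)]\,q^j .
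\]

\begin{lem}\label{mobius}
For every flat $\f'$ we have $(q-1)^{c(\f')}e_{\f'}=\sum_{\f\supseteq\f'}m(\f,\f')\,p_\f$.
\end{lem}

\begin{proof}
The torus $T_\f$ acts trivially on $U_\f$, and a complementary subtorus acts with finite stabilizers. So the equivariant cohomology of $U_\f$ with compact supports is $H_c^*(U_\f/T)\otimes H^*(BT_\f)$.

By Lemma~\ref{fixed}, Theorem~\ref{AB} applies to $X^{\f'}=\bigcup_{\f\supseteq\f'}U_\f$. Also $H_T^*(X^{\f'})\cong H^*(X^{\f'})\otimes H^*(BT)$ as a graded $W$-module. The maps of the exact sequence commute with $W$, and hence
\[
\frac{p_{\f'}}{(1-q)^r}=\sum_{\f\supseteq\f'}(-1)^{c(\f)}\frac{e_\f}{(1-q)^{r-c(\f)}} .
\]
The statement follows by M\"obius inversion.
\end{proof}

\begin{cor}\label{noinv}
For $0\leq i\leq r$, the space $\widetilde H_*(X_i/T)$ has no nonzero $W$-invariant elements, either for the right action or for the left action.
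\end{cor}

\begin{proof}
By Lemma~\ref{fixed}, the multiplicity of the trivial representation in $p_\f$ is the constant polynomial $1$ for every $\f$. By Lemma~\ref{mobius}, its multiplicity in $e_{\f'}$ is $1$ for $\f'=\mathfrak t$ and $0$ otherwise. The exact sequences of the pairs $(X_i/T,X_{i-1}/T)$ now give the statement for the right action. The map $g\mapsto g^{-1}$ induces an involution of $T\backslash G/T$ which preserves each $X_i/T$ and interchanges the two actions.
\end{proof}

\begin{prop}\label{skeleta}
If $0\leq i\leq r$ and $d\not\equiv i\pmod2$, then $\widetilde H_d(X_i/T)=0$. For $1\leq i\leq r$ and $d\equiv i\pmod 2$ there are exact sequences
\begin{equation}\label{ses}
0\to\widetilde H_d(X_i/T)\to\bar H_d(X_i^\circ/T)\to\widetilde H_{d-1}(X_{i-1}/T)\to0 .
\end{equation}
\end{prop}

\begin{proof}
The case $i=0$ is clear. Let $i\geq1$ and $d\not\equiv i$. By Corollary~\ref{parity}, both maps in
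\[
H_d(A_{i-1}/T)\to H_d(A_i/T)\to H_d(X_i/T)
\]
are surjective. By Corollary~\ref{trivial}, the left action of $W$ on $H_d(X_i/T)$ is trivial. So $\widetilde H_d(X_i/T)=0$ by Corollary~\ref{noinv}. The sequences~\eqref{ses} are what remains of the exact sequence of the pair.
\end{proof}

\begin{thm}\label{betti}
Let $G$ be a compact connected simple Lie group of rank $r$, let $H\supseteq T$ be a closed connected subgroup and let $M=G/H$. Then $\widetilde H_d(M/T;\Q)=0$ unless $d=r+2j$ with $j\geq1$. The numbers $b_j=\dim\widetilde H_{r+2j}(M/T;\Q)$ are given by~\eqref{formula}.
\end{thm}

\begin{proof}
Put $\beta_i=\sum_{j\in\Z}[\widetilde H_{i+2j}(X_i/T)]q^j$. Then $1+\beta_0=e_{\mathfrak t}$, and~\eqref{ses} gives $\beta_i+\beta_{i-1}=\sum_{c(\f)=i}e_\f$. Taking the alternating sum and using Lemma~\ref{mobius}, we get
\[
1+(-1)^r\beta_r=\sum_{\f'}(1-q)^{-c(\f')}\sum_{\f\supseteq\f'}m(\f,\f')\,p_\f=\frac1{(1-q)^r}\sum_\f\chi_\f(1-q)\,p_\f .
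\]
Now take the dimensions of the $W_H$-invariants. By~\eqref{WH}, Proposition~\ref{skeleta} and Lemma~\ref{fixed}, we obtain the vanishing for $d\not\equiv r$ and the formula~\eqref{formula}, with $j$ ranging over $\Z$.

The right-hand side of~\eqref{formula} is a power series in $q$. Its constant term is $1$, because $\chi_\f(1)=0$ for $\f\neq0$. Hence $b_j=0$ for $j\leq0$.
\end{proof}

\section{Spaces of parameters and the rational homotopy type}

We now represent homology classes by products of a polytope and a space of parameters. Embed $X$ equivariantly in a projective space, let $\mu$ be the moment map, and let $T_\C$ be the complexification of $T$. We use the following standard facts~\cite{At2,Ki,GM}.

For $z\in X$ the set $P_z=\mu(\overline{T_\C z})$ is a polytope of dimension $\dim Tz$, and $\mu$ identifies $T_\C z/T$ with its relative interior. Let $Z\subseteq X$ be a closed irreducible $T_\C$-invariant subvariety and put $P=\mu(Z)$. Its main stratum $Z^0=\{z\in Z:P_z=P\}$ is Zariski open and dense. There are finitely many different open sets $Z_\xi=\{z\in Z:\xi\in P_z\}$, $\xi\in P$. Each has a projective GIT quotient $\pi_\xi:Z_\xi\to N_\xi$, and $\pi_\xi$ induces a bijection $(Z\cap\mu^{-1}(\xi))/T\to N_\xi$. If $\xi$ is in the relative interior of $P$, then the orbits in $Z^0$ are fibers of $\pi_\xi$, and the space of parameters $F=Z^0/T_\C$ is an open subset of $N_\xi$.

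The next lemma is the form of the model of~\cite{BT} given by S\"u\ss~\cite{S1}; see also~\cite{GM,SM}. We include the proof, since we need it for varieties with arbitrary singularities.

\begin{lem}\label{model}
Suppose that $\dim P=r$. There are a projective compactification $\mathcal F$ of $F$ and a continuous map $h:P\times\mathcal F\to Z/T$ such that $h$ is a homeomorphism over $Z^0/T$ and $h(\partial P\times\mathcal F)\subseteq Z_{r-1}/T$.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the closure of the image of $Z^0$ in the product of the finitely many varieties $N_\xi$. For $c=(c_\xi)\in\mathcal F$, let $h(\xi,c)$ be the $T$-orbit in $\mu^{-1}(\xi)$ which corresponds to $c_\xi$.

We show that the graph of $h$ is closed. Let $(\xi_\nu,c^\nu)\to(\xi,c)$, and let $z_\nu\in h(\xi_\nu,c^\nu)$ converge to $z$. We may assume that the sets $Z_{\xi_\nu}$ all equal one set $Z_\eta$. Since the polytopes are closed, $Z_\eta\subseteq Z_\xi$. The induced morphism $N_\eta\to N_\xi$ sends the $\eta$-coordinate of any point of $\mathcal F$ to its $\xi$-coordinate, because this holds on a dense subset. Hence $\pi_\xi(z_\nu)=c^\nu_\xi$. In the limit, $\mu(z)=\xi$ and $\pi_\xi(z)=c_\xi$. Thus $h$ is continuous.

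For an interior point $\xi$, the projection $\mathcal F\to N_\xi$ is bijective over $F$, since over $F$ the set $\mathcal F$ is the graph of a morphism. So $h$ is bijective over $Z^0/T$, and it is proper. Finally, $\mu(z)\in\partial P$ implies $\dim P_z<r$.
\end{proof}

\begin{thm}\label{join}
Let $M=G/H$ be as in Theorem~\ref{betti}. The orbit space $M/T$ is simply connected, and there is a rational homotopy equivalence
\[
S^{r-1}\ast\bigvee_{j\geq1}(S^{2j})^{\vee b_j}\;\simeq\;\bigvee_{j\geq1}(S^{r+2j})^{\vee b_j}\longrightarrow M/T .
\]
\end{thm}

\begin{proof}
The space $M/T$ is simply connected, since $M$ is simply connected and $T$ is connected. By Theorem~\ref{betti}, it suffices to show that its reduced rational homology is spanned by spherical classes. For $r=1$ it is a point or an interval, so let $r\geq2$. By~\eqref{WH}, the map $H_*(X/T)\to H_*(M/T)$ is surjective, so we may assume that $M=X$.

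Let $\widehat Q$ be obtained from $X/T$ by collapsing $X_{r-1}/T$ to a point. The collapsed subspace is connected, since every invariant closed subvariety has a fixed point and the fixed points are joined by invariant curves. So $\widehat Q$ is simply connected, and $\widetilde H_*(\widehat Q)=\bar H_*(X_r^\circ/T)$.

Let $\C^D$ be a coordinate subspace of rank $r$ in a Schubert cell, and apply Lemma~\ref{model} to its closure $Z$. The class $h_*[P\times\mathcal F]\in\bar H_*(Z_r^\circ/T)$ restricts to a nonzero multiple of the fundamental class of the open subset $(\C^D\cap X_r^\circ)/T$, because $h$ is a homeomorphism over a dense open set. By Lemma~\ref{linear} b) and~\eqref{short}, these classes span $\widetilde H_*(\widehat Q)$. Each of them comes from the $r$-fold suspension $(P\times\mathcal F)/(\partial P\times\mathcal F)$, and so it is rationally spherical. Therefore $\widehat Q$ is rationally a wedge of spheres.

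By Proposition~\ref{skeleta} with $i=r$, the map $\widetilde H_*(X/T)\to\widetilde H_*(\widehat Q)$ is injective. Choose a graded left inverse and realize it by a map of wedges of rational spheres. The composition is a rational homology equivalence from $X/T$ to a wedge of rational spheres, which proves the statement.
\end{proof}

\begin{rem}
For a semisimple group $G$, the space $M/T$ is the product of the orbit spaces for the simple factors, so its rational homotopy type is determined as well. The example $F_3\times F_3$, with the orbit space $S^4\times S^4$, shows that it need not be a wedge of spheres.
\end{rem}

\section{Complex Grassmann manifolds and flag manifolds}

For a vector $\mathbf a=(a_1,\ldots,a_s)$ of nonnegative integers with sum $n=|\mathbf a|$, let $M_{\mathbf a}=U(n)/\prod U(a_i)$. The torus $T^n$ has the same orbits as the maximal torus of $SU(n)$. Here $r=n-1$ and $W=S_n$.

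\subsection{The Betti numbers}

Put $E_{\mathbf a}(q)=1+(-1)^{n-1}B_{M_{\mathbf a}}(q)$, and $E_{\mathbf a}=1$ for $n\leq1$. Recall that $\Pi(M_{\mathbf a};q)$ is the Gaussian multinomial coefficient $\binom{n}{\mathbf a}_q$.

\begin{thm}\label{gen}
In the ring $\Q(q)[[x_1,\ldots,x_s]]$ we have
\[
\sum_{\mathbf a}E_{\mathbf a}(q)\frac{x^{\mathbf a}}{|\mathbf a|!}=\left(\sum_{\mathbf a}\binom{|\mathbf a|}{\mathbf a}_{\!q}\frac{x^{\mathbf a}}{(1-q)^{|\mathbf a|}\,|\mathbf a|!}\right)^{1-q}.
\]
\end{thm}

\begin{proof}
The flats are the partitions of $\{1,\ldots,n\}$. If $\f$ has $c$ blocks, of sizes $n_1,\ldots,n_c$, then $t\chi_\f(t)=c!\binom tc$. The set $M_{\mathbf a}^\f$ is the disjoint union of the products $M_{\mathbf a^1}\times\cdots\times M_{\mathbf a^c}$, where $\mathbf a=\sum\mathbf a^i$ and $|\mathbf a^i|=n_i$. Let $\mathcal G$ be the series in parentheses. By~\eqref{formula}, the partitions with $c$ blocks contribute $\binom{1-q}{c}(\mathcal G-1)^c$ to the left-hand side. The sum over $c\geq0$ is $\mathcal G^{1-q}$.
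\end{proof}

\subsection{A bound for the torsion}

In this subsection $M=M_{\mathbf a}$ and $k=n-\max a_i$.

\begin{lem}\label{sigma}
Let $\Sigma\subset S_n$ be the group of permutations of some $k$ coordinates. Then $\sum_{w\in\Sigma}w^*=0$ on $H^d(M/T^n;R)$ for all $d>0$ and all $R$. If $p>k$ is a prime, then the reduced homology and cohomology of $M/T^n$ over $\Z_{(p)}$ have no nonzero $\Sigma$-invariants.
\end{lem}

\begin{proof}
The manifold $M$ is the quotient of the Stiefel manifold of $n\times k$ matrices with orthonormal columns by a subgroup $L\subseteq U(k)$. Let $K=U(k)\times T^{n-k}$ act on the left, with $U(k)$ acting on the chosen $k$ rows. Let $D$ be the matrix formed by the other rows. Then $D$ identifies the quotient of the Stiefel manifold by this $U(k)$ with the convex set $\{D:D^*D\leq1\}$. The group $T^{n-k}\times L$ acts linearly on this set, so $M/K$ is contractible.

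The first statement now follows from~\eqref{norm}. For $p>k$ it shows that the finite complex $(M/T^n)/\Sigma$ is $\Z_{(p)}$-acyclic, which is the second statement.
\end{proof}

\begin{prop}\label{bound}
The torsion subgroup of $H_*(M/T^n;\Z)$ lies in the image of $H_*(A/T^n;\Z)$. The group $S_n$ acts trivially on it, and it is annihilated by $k!$.
\end{prop}

\begin{proof}
The stabilizers in $T^n$ are defined by equations $t_i=t_j$, so they are connected. By Lemma~\ref{linear} c), the group $H_*(M/T^n,A/T^n;\Z)$ is free. This gives the first statement, and Corollary~\ref{trivial} with $i=r$ gives the second. The torsion of $H^{d+1}$ is naturally dual to the torsion of $H_d$. So $\sum_{w\in\Sigma}w^*$ acts on it as $k!$, and Lemma~\ref{sigma} gives the third statement.
\end{proof}

\begin{prop}\label{2p}
For a prime $p$, the group $H_*(G_{2p,p}/T^{2p};\Z)$ has no $p$-torsion.
\end{prop}

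\begin{proof}
By Example~\ref{grcells}, $A$ is the union of the set of planes containing $e_1$ and the set of planes lying in $\C^{2p-1}$. These two sets and their intersection are $G_{2p-1,p-1}$, $G_{2p-1,p}$ and $G_{2p-2,p-1}$. Let $\Sigma\cong S_{p-1}$ permute the coordinates $2,\ldots,p$. Lemma~\ref{sigma} applies to all three manifolds. Taking $\Sigma$-invariants is exact over $\Z_{(p)}$, so the Mayer--Vietoris sequence gives $\widetilde H_*(A/T^{2p};\Z_{(p)})^\Sigma=0$. By Proposition~\ref{bound} and averaging, every $p$-torsion class is the image of an element of this group.
\end{proof}

\section{On the existence of torsion for $G_{n,k}$}

Fix a prime $p$. In this section the coefficients are $\Z_{(p)}$. Put $Q_{k,l}=G_{k+l,k}/T^{k+l}$. Adding a last coordinate gives $Q_{k,l}\subset Q_{k,l+1}$, and $L\mapsto\C\oplus L$ gives $Q_{k,l}\subset Q_{k+1,l}$. Put $Q_k=\bigcup_lQ_{k,l}$. By Example~\ref{grcells} and Lemma~\ref{linear} c), the homology of $Q_k$ is finitely generated in each degree.

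\subsection{A universal space with abelian stabilizers}

Let $Y_k$ be the space of sequences $(y_1,y_2,\ldots)$ of nonnegative Hermitian operators on $\C^k$ of rank $\leq1$, almost all zero, with $\sum y_i=1$. It is the union over $n$ of the quotients by $T^n$ of the Stiefel manifolds of $k$-frames in $\C^n$. Hence $Y_k/U(k)=Q_k$. As an increasing union of compact semialgebraic sets, $Y_k$ has equivariant CW homotopy type for every closed subgroup of $U(k)$, and so do the pairs used below~\cite{PS}.

The stabilizer of $(y_i)$ is a torus. It consists of the operators which are scalar on each summand of the finest orthogonal decomposition of $\C^k$ such that the image of each $y_i$ lies in a summand.

Conversely, let $S\subseteq U(k)$ be abelian, and let $o_1,\ldots,o_k$ be the projections onto the vectors of an orthonormal eigenbasis of $S$. The homotopy
\[
((1-t)y_1,\ldots,(1-t)y_n,to_1,\ldots,to_k,0,\ldots)
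\]
contracts any compact subset of $Y_k^S$ inside $Y_k^S$, for large $n$. So $Y_k^S$ is contractible. Equivariant obstruction theory now gives the following property.
\begin{itemize}
\item[$(*)$] Let $\phi:K\to U(k)$ be a homomorphism of compact Lie groups. Every $K$-CW complex with abelian stabilizers has a $\phi$-equivariant map to $Y_k$, and this map is unique up to equivariant homotopy.
\end{itemize}
In particular, the quotient of $Y_k$ by a maximal torus of $U(k)$ is contractible. By~\eqref{norm} we obtain:

\begin{lem}\label{acyclic}
If $L=\prod U(k_i)\subseteq U(k)$, $\sum k_i=k$, then $\prod k_i!$ annihilates $\widetilde H^*(Y_k/L)$. In particular, $\widetilde H^*(Q_k)$ is a torsion group, and $Q_k$ is acyclic for $k<p$.
\end{lem}

Next we filter by orthogonal decompositions, in the spirit of Arone and Lesh~\cite{AL}. Let $N$ be the normalizer of the maximal torus in $PU(p)$.

\begin{lem}\label{MV}
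With coefficients in any $\Z_{(p)}$-module there is an exact sequence
\[
\cdots\to H^d(Q_p)\to H^d(BPU(p))\oplus H^d(BS_p)\to H^d(BN)\xrightarrow{\ \delta\ }H^{d+1}(Q_p)\to\cdots
\]
\end{lem}

\begin{proof}
Let $2\leq k\leq p$, $Y=Y_k$ and $K=PU(k)$. Let $Y^{(c)}$ be the closed set of points whose decomposition has at least $c$ summands. The group $K$ acts freely on $Y\setminus Y^{(2)}$. The set $Y^{(k)}$ is induced from the fixed point set of a maximal torus, which is contractible and has a free action of $S_k$. So $Y^{(k)}/K\simeq BS_k$, and for $k=p$ the Borel construction of $Y^{(k)}$ is $BN$. We prove the following by induction on $k$.
\begin{itemize}
\item[1)] For $1<c<k$, both the orbit pair and the Borel construction of $(Y^{(c)},Y^{(c+1)})$ have zero homology.
\item[2)] If $k<p$, then $H_*(Y/K,Y^{(2)}/K)=0$.
\end{itemize}

Consider a decomposition of type $(k_1,\ldots,k_c)$, $1<c<k$. Let $S\subset K$ be its torus, $L$ the centralizer and $N_S$ the normalizer of $S$ in $K$. Put $Y^{>S}=Y^S\cap Y^{(c+1)}$. By excision, the groups in 1) are the sums, over the types, of the corresponding groups for the $N_S$-pairs $(Y^S,Y^{>S})$. Since $N_S/L\subseteq S_c$ has order prime to $p$, it suffices to prove the vanishing for $L$ in place of $N_S$.

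Under the action of $\prod U(k_i)$, both $Y^S$ and $\prod Y_{k_i}$ have abelian stabilizers and contractible fixed point sets for all abelian subgroups. So they are equivariantly homotopy equivalent. Equivariant maps and homotopies preserve the set of points whose stabilizer in $L$ is larger than $S$. Hence
\[
(Y^S/L,\,Y^{>S}/L)\simeq\prod_i\big(Y_{k_i}/U(k_i),\,Y_{k_i}^{(2)}/U(k_i)\big).
\]
Some $k_i$ satisfies $1<k_i<k$, so this pair has zero homology by 2) for $k_i$ and the K\"unneth formula. The group $L/S$ acts freely on $Y^S\setminus Y^{>S}$, so the Borel homology of the pair for $L/S$ is zero as well. The Serre spectral sequence with the fiber $BS$ gives the same for $L$. This proves 1).

For $k<p$, both $Y/K$ and $Y^{(k)}/K$ are acyclic, so 1) implies 2).

Finally let $k=p$. By 1) and the freeness outside $Y^{(2)}$, the map from the Borel construction of $(Y,Y^{(p)})$ to its orbit pair is a homology isomorphism. Up to homotopy this is a map $(BPU(p),BN)\to(Q_p,BS_p)$, and the exact sequence follows.
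\end{proof}

\subsection{A torsion class}

We detect a class on the Heisenberg subgroup of $PU(p)$, as is usual in the study of $BPU(p)$; see~\cite{Vi}.

\begin{lem}\label{class}
There is a nonzero class $u\in H^{2p+2}(Q_p)$.
\end{lem}

\begin{proof}
Let $x\in H^3(BPU(p))$ be the obstruction to lifting to $BU(p)$, and let $v\in H^{2p-2}(BS_p)$ be the Chern class $c_{p-1}$ of the permutation representation. Pull both back to $BN$ and put $u=\delta(xv)$. Suppose that $u=0$. Since $H^{2p+1}(BS_p)=0$, the class $xv$ then comes from $BPU(p)$.

Let $\Gamma\cong(\Z/p)^2\subset N$ be generated by the cyclic permutation matrix and ${\rm diag}(1,\zeta,\ldots,\zeta^{p-1})$, where $\zeta=e^{2\pi i/p}$. Let $z_1,z_2\in H^2(B\Gamma)$ be the Chern classes of the characters dual to these generators. Then $v|_\Gamma=-z_1^{p-1}$. Also $x|_\Gamma\neq0$, because the two matrices do not commute in $U(p)$.

The Fourier matrix normalizes $\Gamma$ and sends $z_1$ to $\pm z_2$. It fixes all classes restricted from $BPU(p)$. Hence $x|_\Gamma\cdot(z_1^{p-1}-z_2^{p-1})=0$. This is impossible, since $H^{>0}(B\Gamma)$ embeds in $H^*(B\Gamma;\Z/p)$, which is a free module over $(\Z/p)[z_1,z_2]$.
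\end{proof}

The next argument follows the use of the double coset formula in the splitting of $BU(k)$ by Mitchell and Priddy~\cite{MP}.

\begin{lem}\label{extend}
For every $k\geq p$, the class $u$ extends to a class $u_k\in H^{2p+2}(Q_k)$.
\end{lem}

\begin{proof}
Let $K\subseteq U(k)$ be a closed subgroup and $E$ a unitary representation of $K$ of dimension $p$. By $(*)$, the class $u$ pulls back to a class $u(E)\in H^{2p+2}(Y_k/K)$. These classes are compatible with restriction and conjugation. If $E$ is reducible, then $Y_k/K\to Q_p$ factors through $Y_p/(U(a)\times U(p-a))$ for some $0<a<p$. In this case $u(E)=0$ by Lemma~\ref{acyclic}.

Put $J=U(p)\times U(k-p)$ and $u_k=\tau_J^{U(k)}u(\C^p)$. Apply Theorem~\ref{transfer} c) with $K'=U(p)\times T^{k-p}$. Each term is a multiple of the transfer of $u(E)$, where $E\subseteq\C^k$ is a $p$-plane regarded as a representation of its stabilizer in $K'$. The last $k-p$ coordinates are equivariant maps from $E$ to one-dimensional representations. So $E$ can be irreducible only if $E=\C^p$. This plane is an isolated fixed point of $K'$, and its term has the coefficient $1$. Thus $u_k$ pulls back to $u(\C^p)\in H^{2p+2}(Y_k/K')$.

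The inclusion $Q_p\subset Q_k$ is induced by a $K'$-map $Y_p\to Y_k$, which inserts the projections onto the last $k-p$ axes at the beginning of a sequence. By $(*)$, the composition $Y_p\to Y_k\to Y_p$ is equivariantly homotopic to the identity. Hence $u_k$ restricts to $u$.
\end{proof}

\begin{lem}\label{restrict}
The restriction of $u$ to $Q_{p,p+1}$ is nonzero.
\end{lem}

\begin{proof}
Put $Q'=Q_{p,p+1}\cup Q_{p-1}\subset Q_p$; the two parts meet in $Q_{p-1,p+1}$. In the notation of Example~\ref{grcells}, the cells outside $Q'$ have $a=p$ and $b\geq p+2$, so their rank is at least $2p+1$. By Lemma~\ref{linear} c), $H_d(Q_p,Q')=0$ for $d\leq2p+2$. Hence $u|_{Q'}\neq0$.

Let $\Sigma\cong S_{p-1}$ permute the coordinates $2,\ldots,p$. It preserves both parts of $Q'$. It acts on $Y_p$ by $U(p)$-maps, so $u$ is $\Sigma$-invariant by $(*)$. The invariant part of the Mayer--Vietoris sequence is
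\[
H^{2p+1}(Q_{p-1,p+1})^\Sigma\to H^{2p+2}(Q')^\Sigma\to H^{2p+2}(Q_{p,p+1})^\Sigma\oplus H^{2p+2}(Q_{p-1})^\Sigma .
\]
The first group is zero by Lemma~\ref{sigma}, and the last summand is zero by Lemma~\ref{acyclic}. The statement follows.
\end{proof}

\begin{thm}\label{torsion}
Let $1\leq k\leq n-1$ and let $p$ be a prime. The following conditions are equivalent:
\begin{itemize}
\item[1)] $H_*(G_{n,k}/T^n;\Z)$ has $p$-torsion;
\item[2)] $H_{2p+1}(G_{n,k}/T^n;\Z)$ has $p$-torsion;
\item[3)] $p\leq\min(k,n-k)$ and $n\neq2p$.
\end{itemize}
The whole torsion subgroup is annihilated by $\min(k,n-k)!$.
\end{thm}

\begin{proof}
Propositions~\ref{bound} and~\ref{2p} give the last statement and the implication from 1) to 3). Assume 3). Passing to orthogonal complements, we may suppose that $k\leq l=n-k$. Then $k\geq p$ and $l\geq p+1$, so $Q_{p,p+1}\subseteq Q_{k,l}\subset Q_k$. The restriction of $u_k$ to $Q_{k,l}$ is nonzero by Lemmas~\ref{extend} and~\ref{restrict}. It is a torsion class by Lemma~\ref{acyclic}. The universal coefficient theorem gives 2), which implies 1).
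\end{proof}

\begin{cor}
For $n\geq6$ and $2\leq k\leq n-2$, the space $G_{n,k}/T^n$ is not homotopy equivalent to a join $S^{n-2}\ast Y$ for any space $Y$.
\end{cor}

\begin{proof}
The group $H_5(S^{n-2}\ast Y;\Z)=\widetilde H_{6-n}(Y;\Z)$ is torsion free, while $H_5(G_{n,k}/T^n;\Z)$ has $2$-torsion.
\end{proof}

\section{Examples of the orbit spaces}\label{examples}

\begin{ex}
Formula~\eqref{formula} gives the following rational Poincar\'e polynomials. The first two lines agree with the known spheres~\cite{BT,Ay}, and the third agrees with~\cite{BT2,S2,Sh}.
\[
\begin{array}{l|l}
M&\sum_d\dim H_d(M/T;\Q)\,t^d\\ \hline
F_3,\ \ G_2/SU(3)&1+t^4\\
G_{4,2},\ \ \mathbb HP^2&1+t^5\\
G_{5,2}&1+t^8\\
F_4=U(4)/T^4&1+4t^5+6t^7+t^9\\
G_{6,3}&1+6t^7+10t^9+6t^{11}+t^{13}
\end{array}
\]
By Theorem~\ref{torsion}, the only torsion prime for $G_{6,3}$ is $2$. The first Grassmann manifolds whose orbit spaces have odd torsion are $G_{7,3}\cong G_{7,4}$, with $3$-torsion in degree $7$.
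\end{ex}

For $k=2$ our arguments give the whole integral homology. The answer can also be deduced from earlier work. Hausmann and Knutson~\cite{HK} identify $G_{n,2}/T^n$ with the space of $n$-gons in $\R^3$ up to orientation preserving similarity. This is Kendall's shape space, whose homology is computed in~\cite{KBCL}.

\begin{prop}
For $n\geq4$, the group $\widetilde H_*(G_{n,2}/T^n;\Z)$ is the direct sum of
\begin{itemize}
\item one copy of $\Z$ in degree $n-1+2j$ for each $1\leq j\leq n-3$ with $n-j$ odd;
\item one copy of $\Z/2$ in degree $b+1+2j$ for each pair $1\leq j<b\leq n-3$ with $b-j$ odd.
\end{itemize}
\end{prop}

\begin{proof}
The set $Q_{2,b}\setminus Q_{2,b-1}$ comes from the cells with row lengths $(b,c)$, $0\leq c\leq b$. For $c<b$ the graph of weights has a pendant edge, so the orbit space of the cell has a factor $[0,\infty)$ and contributes nothing. For $c=b$ the orbit space is $\R^b\times\C^b/S^1$. Hence $H_*(Q_{2,b},Q_{2,b-1};\Z)$ is $\Z$ in the degrees $b+1+2j$, $1\leq j<b$, and is zero otherwise. By Theorem~\ref{betti}, the rational exact sequence of the pair gives $B_{G_{n,2}}+B_{G_{n-1,2}}=q+\cdots+q^{n-3}$. This determines the free part.

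Apply Lemma~\ref{MV} with $p=2$ and coefficients $\Z/2$. Here $PU(2)=SO(3)$ and $N=O(2)$. The map to $H^d(BO(2))$ is injective for $d>0$. Indeed, $H^*(BSO(3))$ embeds in the $GL_2(\Z/2)$-invariants of $H^*(B\Gamma)$, while the generator of $H^d(BS_2)$ restricts to a class which is not invariant. So the reduced mod $2$ Poincar\'e series of $Q_2$ is
\[
t\left(\frac1{(1-t)(1-t^2)}-\frac1{(1-t^2)(1-t^3)}-\frac t{1-t}\right)=\sum_{1\leq j<b}t^{b+1+2j}.
\]
Therefore all connecting homomorphisms of the filtration $\{Q_{2,b}\}$ vanish mod $2$. The reduced mod $2$ Poincar\'e polynomial of $Q_{2,n-2}$ is thus the part of this sum with $b\leq n-2$. The torsion is annihilated by $2$, so the universal coefficient theorem determines it.
\end{proof}

\begin{rem}
For $n=5$ we recover $H_5=\Z/2$ and $H_8=\Z$, as in~\cite{BT2,S2,Sh}; this supersedes the wedge decomposition stated in~\cite[Section 16]{BT}. For $n=6$ we obtain $H_5=H_8=\Z/2$ and $H_7=H_{11}=\Z$. The mod $2$ Betti numbers of $G_{6,2}/T^6$ in degrees $6$ and $7$ are therefore both equal to $1$. They differ from the values $3$ and $11$ stated in the arXiv version of~\cite{IT}.
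\end{rem}

\end{document}
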